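\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem*{nthm}{Theorem}
\newtheorem*{nprop}{Proposition}
\newtheorem*{nlem}{Lemma}
\newtheorem*{ncor}{Corollary}
\numberwithin{equation}{section}

\newcommand{\spoint}{\vspace{2mm}\par\noindent\refstepcounter{subsection}{\bf\thesubsection.} }
\newcommand{\tpoint}[1]{\vspace{2mm}\par\noindent\refstepcounter{subsection}{\bf\thesubsection.} {\em #1.} }

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathcal{K}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\bmu}{\boldsymbol{\mu}_n}
\newcommand{\Lv}{\Lambda^{\vee}}
\newcommand{\av}{a^{\vee}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\m}{\mathsf{n}}
\newcommand{\sw}{\mathsf{w}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bbar}{\overline{\mathbf{b}}}
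\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[The recursion for metaplectic Iwahori-Whittaker functions]{On the Recursion for Metaplectic Iwahori-Whittaker Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Patnaik and Pusk\'as that metaplectic Demazure-Lusztig operators compute the Iwahori-Whittaker functions of a metaplectic group. Their recursion turns out to hold on each coset of a simple root subgroup separately, where it amounts to an integral in one variable and the quadratic Hecke relation. No intertwining operators are used.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\spoint Let $\tG$ be the $n$-fold metaplectic cover of a split, simple, simply connected group over a non-archimedean local field with $q$ residue classes. The value of the spherical Whittaker function of $\tG$ at a dominant coweight $\lambda$ splits into pieces $\W_{w,\lambda}$ indexed by the Weyl group, called Iwahori-Whittaker functions. M.~Patnaik and A.~Pusk\'as \cite[Theorem 5.4]{pp} proved that
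\begin{equation}\label{intro-rec}
\W_{w,\lambda}=\T_a(\W_{w',\lambda})\qquad\text{if } w=w_aw' \text{ and } \ell(w)=\ell(w')+1 .
\end{equation}
Here $a$ is a simple root and $\T_a$ is the metaplectic Demazure-Lusztig operator of \cite{cgp}. This recursion determines all the $\W_{w,\lambda}$ and leads to the metaplectic Casselman-Shalika formula. The purpose of this note is to prove it by direct integration.

\spoint The argument is the following. Each $\W_{w,\lambda}$ is an integral over the negative unipotent subgroup $U^-$, and we cut $U^-$ into cosets of the root subgroup $U_{-a}$. Such a coset is an affine line. It meets exactly two Iwahori cells, one in a disc and the other in the complement of that disc. Put $v=q^{-1}$. Integrating over the two parts, we find that the contribution of the line to the pair $(\W_{w',\lambda},\W_{w,\lambda})$ is a scalar multiple of
\[
\bigl(e^{\mu},\ \T_ae^{\mu}\bigr)\qquad\text{or of}\qquad \bigl((\T_a+1-v)e^{\mu},\ ve^{\mu}\bigr)
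\]
for some coweight $\mu$. In both pairs $\T_a$ carries the first entry to the second. For the first pair there is nothing to check, and for the second this is the Hecke relation $\T_a(\T_a+1-v)=v$. Adding up over the lines gives \eqref{intro-rec}.

\tpoint{Relation to previous work} For $n=1$ the recursion is due to Brubaker, Bump and Licata \cite{bbl}; see \cite{pat} for loop groups and \cite{ffg} for quasi-split groups. These proofs rest on intertwining operators, and so does that of \cite{pp}. There one computes an intertwining integral twice, on Iwahori-fixed vectors and on Whittaker functions supported in the big cell. One then commutes it with an averaging operator and compares the resulting infinite series. The later treatments in \cite{bbbf, bbbg} combine intertwining operators with the scattering matrix of Kazhdan and Patterson \cite{kp}. The operators $\T_a$ also arise from the Hecke module structure of the Gelfand-Graev representation \cite{ggk, bp}, which in \cite{ggk} is obtained from presentations of the pro-$p$ Iwahori-Hecke algebra. The proof below needs none of these tools. It involves no representation of $\tG$ or of its Hecke algebra, and no rational function is expanded into a series.

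Several of its ingredients are borrowed. Integrating over one root subgroup first is the classical device of Gindikin and Karpelevich. Metaplectic Whittaker integrals were evaluated directly, as sums over crystal data, by McNamara \cite{mac-cryst} and, at the Iwahori level for $\mathrm{GL}_r$, by Naprienko \cite{nap}. The first of the two pairs above is the $\mathrm{SL}_2$ example worked out in \cite[\S5.7]{pp}. The inequality $d\geq-\ep$ in \S\ref{line-pf} is a rank one form of the almost dominance condition of \cite{bbbg-col}. The Hecke relation is stated in \cite[Proposition 5]{cgp} and reflects the fact that the reflections of Chinta and Gunnells \cite{cg} are involutions; we include a proof. What we have not found in the literature is the observation that \eqref{intro-rec} holds line by line (Proposition \ref{line}), so that the rank one integral and the Hecke relation are already enough in every rank.

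\tpoint{On the assumptions} The hypotheses are those of \cite{pp}: the root system is of any irreducible finite type, and $q\equiv1 \bmod 2n$. The proof takes for granted only the elementary properties of Gauss sums and the standard structure of $\tG$, which are recalled in \S\S\ref{s:field}--\ref{s:group}. It does not rely on any result of \cite{pp}.

\section{Notation for Local Fields}\label{s:field}

\spoint Let $\K$ be the local field, $\O$ its ring of integers, $\pi$ a uniformizer and $\kappa$ the residue field. We write $q=|\kappa|$ and $v=q^{-1}$. Haar measure on $\K$ is normalized so that $\O$ has volume $1$. Fix a character $\psi$ of $\K$ which is trivial on $\O$ but not on $\pi^{-1}\O$.

Assume $q\equiv 1\bmod 2n$. Let $\bmu\subset\K^*$ be the group of $n$-th roots of unity, which we regard as a subgroup of $\C^*$ through a fixed embedding. Let $(\cdot,\cdot)$ be the $n$-th order Hilbert symbol. Since $-1$ is an $n$-th power, $(s,s)=(s,-1)=1$ for all $s\in\K^*$. On $\O^*$, the map $r\mapsto(r,\pi)$ factors through a character of $\kappa^*$ of order $n$.

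\spoint For $k\in\Z$ put $\g_k=\sum_{r\in\kappa^*}(r,\pi)^{-k}\psi(-r/\pi)$. The sign inside $\psi$ is immaterial, as $(-1,\pi)=1$. This Gauss sum depends only on $k \bmod n$, and
\begin{equation}\label{gauss}
\g_0=-1,\qquad \g_k\g_{-k}=q\quad\text{if } n\nmid k .
\end{equation}
Splitting $\O^*$ into cosets of $\pi\O$ gives, for $j,k\in\Z$,
\begin{equation}\label{shell}
\int_{\O^*}(r,\pi)^{-k}\psi(\pi^jr)\,dr=
\begin{cases}
1-v&\text{if } j\geq0\text{ and } n\mid k,\\
v\g_k&\text{if } j=-1,\\
0&\text{otherwise.}
\end{cases}
\end{equation}

\section{Background on Metaplectic Groups}\label{s:group}

\spoint Let $G$ be a split, simple, simply connected group over $\K$, with opposite Borel subgroups $B=AU$ and $B^-=AU^-$. We write $W$ for the Weyl group, $w_a$ for the reflection in a simple root $a$, and $\rho$ for half the sum of the positive roots. Let $\Lv$ be the cocharacter lattice of $A$ and $\Lv_+$ its dominant cone. Let $K=G(\O)$, and let $I^-\subset K$ be the inverse image of $B^-(\kappa)$. For a subgroup $H\subset G$ put $H_\O=H\cap K$.

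The metaplectic group $\tG$ is the central extension of $G$ by $\bmu$ attached to the Hilbert symbol \cite{mat, st}. It is generated by root subgroups $U_\beta=\{x_\beta(s)\mid s\in\K\}$. Put
\[
\sw_\beta(t)=x_\beta(t)x_{-\beta}(-t^{-1})x_\beta(t),\qquad h_\beta(t)=\sw_\beta(t)\sw_\beta(1)^{-1}.
\]
Then $h_\beta(s)h_\beta(t)=(s,t)^{\Q(\beta^\vee)}h_\beta(st)$, where $\Q$ is the $W$-invariant quadratic form on $\Lv$ belonging to the cover. As $(\pi,\pi)=1$, there is a homomorphism $\mu\mapsto\pi^\mu$ from $\Lv$ to $\tG$ with $\pi^{\av}=h_a(\pi)$ for each simple root $a$. Set $\dot w_a=\sw_a(-1)$, and define $\dot y$ for $y\in W$ by means of a reduced word. We have
\begin{equation}\label{conj}
\pi^\mu x_\beta(s)\pi^{-\mu}=x_\beta(\pi^{\la\mu,\beta\ra}s),\qquad \dot y^{-1}x_\beta(s)\dot y=x_{y^{-1}\beta}(\pm s).
\end{equation}

The root subgroups split the cover over $U$ and over $U^-$. The cover also splits over $K$, with open image generated by the $x_\beta(s)$, $s\in\O$ (see \cite{savin}). We identify $U$, $U^-$, $K$ and their subgroups with their lifts. Thus $I^-$ contains $A_\O$, the $x_\beta(s)$ with $\beta<0$ and $s\in\O$, and the $x_\beta(s)$ with $\beta>0$ and $s\in\pi\O$.

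Haar measure on $U^-$ gives $U^-_\O$ volume $1$. We also write $\psi$ for the character of $U^-$ which sends $x_{-a}(s)$ to $\psi(s)$ for $a$ simple and is trivial on the other root subgroups.

\tpoint{A rank one identity} Let $a$ be simple and $s\in\K^*$. By definition $x_{-a}(s)=x_a(s^{-1})\sw_a(-s^{-1})x_a(s^{-1})$. Since $\sw_a(-t)=\sw_a(t)^{-1}$ and $(s,s)=1$, the middle factor is $\dot w_ah_a(s^{-1})^{-1}=\dot w_ah_a(s)$. Hence, for $s=\pi^{-k}r$ with $r\in\O^*$,
\begin{equation}\label{sl2}
x_{-a}(s)=(r,\pi)^{k\Q(\av)}\,x_a(s^{-1})\,\dot w_a\,h_a(r)\,\pi^{-k\av}\,x_a(s^{-1}).
\end{equation}

\tpoint{Iwahori cells} By the Iwasawa decomposition and the Bruhat decomposition of $G(\kappa)$, every $g\in\tG$ can be written as
\begin{equation}\label{cell}
g=\zeta\, i\,\dot y^{-1}\pi^\mu u,\qquad \zeta\in\bmu,\ i\in I^-,\ y\in W,\ \mu\in\Lv,\ u\in U,
\end{equation}
and $\zeta,y,\mu$ are determined by $g$. (For $\zeta$, this holds because the two splittings agree on $U_\O$.) We call the set of $g$ with a given $y$ the \emph{cell of $y$}.

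For $g\in\tG$ and $\nu\in\Lv$, the set
\begin{equation}\label{compact}
\{u\in U^-\mid gu\in\bmu K\pi^\nu U\}\quad\text{is compact.}
\end{equation}
Indeed, $U^-U\cong U^-\times U$ is closed in $G$, being an orbit of a unipotent group on an affine variety. The set \eqref{compact} is the projection to $U^-$ of the intersection of $U^-U$ with the compact image of $g^{-1}K\pi^\nu$ in $G$.

\section{The Demazure-Lusztig Operators}

\spoint Let $\C[\Lv]$ be the group algebra of $\Lv$, with basis $e^\mu$. Fix a simple root $a$ and abbreviate
\[
\Q=\Q(\av),\qquad \m=\m(\av)=\frac{n}{\gcd(n,\Q)},\qquad X=e^{\m\av},\qquad \bb=\frac{v-1}{1-X}.
\]
Note that $n\mid k\Q$ if and only if $\m\mid k$. For $\mu\in\Lv$ write $d=\la\mu,a\ra$ and $j=\lfloor d/\m\rfloor$. The Chinta-Gunnells reflection and the Demazure-Lusztig operator \cite{cg, cgp}, in the normalization of \cite{pp}, are the linear maps given by
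\begin{align*}
w_a\star e^\mu&=\frac{e^{w_a\mu}}{1-vX^{-1}}\Bigl[(1-v)e^{(d-\m j)\av}-v\g_{(d+1)\Q}\,e^{-\av}(X-1)\Bigr],\\
\T_ae^\mu&=\frac{1-vX^{-1}}{1-X}\,w_a\star e^\mu+\bb\,e^\mu .
\end{align*}
Substituting the first formula into the second, we get
\begin{equation}\label{T}
\T_ae^\mu=(1-v)\,\frac{X^{-j}-1}{1-X}\,e^\mu+v\g_{(d+1)\Q}\,e^{\mu-(d+1)\av}.
\end{equation}
The fraction is a Laurent polynomial. It equals $X^{-1}+\dots+X^{-j}$ if $d\geq0$, and $-1$ if $d=-1$. Thus for $\ep\in\{0,1\}$ and $d\geq-\ep$,
\begin{equation}\label{T-eps}
\bigl(\T_a+\ep(1-v)\bigr)e^\mu=(1-v)\sum_{\substack{1-\ep\leq k\leq d\\ \m\mid k}}e^{\mu-k\av}\;+\;v\g_{(d+1)\Q}\,e^{\mu-(d+1)\av}.
\end{equation}

Call a coset of $\Z\av$ in $\Lv$ a \emph{string}. By \eqref{T}, $\T_a$ preserves the span of the monomials on each string. It therefore acts on $\C[\Lv]$, and also on formal series having finitely many terms on each string.

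\spoint\label{hecke} We need one algebraic property of $\T_a$.

\begin{nlem} On $\C[\Lv]$ we have $\T_a(\T_a+1-v)=v$. \end{nlem}

\begin{proof}
Let a bar denote the involution $X\mapsto X^{-1}$ of $\C(X)$, so that $\bbar=-X\bb$ and $\bb+\bbar=v-1$. Put $S=\T_a-\bb$. By \eqref{T},
\[
Se^\mu=p\,e^\mu+v\g_{(d+1)\Q}\,e^{\mu'},\qquad p=-\bb X^{-j}=\bbar X^{-j-1},\qquad \mu'=\mu-(d+1)\av .
\]
This formula shows that $S(Xe^\mu)=X^{-1}Se^\mu$. So $S$ extends to $\C(X)\otimes_{\C[X^{\pm1}]}\C[\Lv]$ with $Sf=\bar fS$ for $f\in\C(X)$. Consequently $\T_a(\T_a+1-v)=(S+\bb)(S-\bbar)=S^2-\bb\bbar$, and we must show that $S^2=\bb\bbar+v$.

If $\m\mid d+1$, then $e^{\mu'}=X^{-j-1}e^\mu$ and $Se^\mu=(\bbar-v)X^{-j-1}e^\mu$. Hence
\[
S^2e^\mu=(\bb-v)(\bbar-v)e^\mu=(\bb\bbar+v)e^\mu .
\]
If $\m\nmid d+1$, then $\la\mu',a\ra=-d-2$ and $\lfloor(-d-2)/\m\rfloor=-j-1$, so that $Se^{\mu'}=-\bar p\,e^{\mu'}+v\g_{-(d+1)\Q}\,e^\mu$. The terms in $e^{\mu'}$ now cancel in $S^2e^\mu$, and \eqref{gauss} leaves $S^2e^\mu=(p\bar p+v)e^\mu=(\bb\bbar+v)e^\mu$.
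\end{proof}

\section{Iwahori-Whittaker Functions and the Main Theorem}

\spoint We recall the definition from \cite[\S5.2]{pp}. For $w\in W$ and $\lambda\in\Lv_+$ consider the multiplication map
\[
m_{w,\lambda}\colon\ \bmu U\dot wI^-\times_{I^-}I^-\pi^\lambda U^-\longrightarrow\tG .
\]
If a point $x$ of the source is represented by $(\zeta u\dot wi,\ i'\pi^\lambda u^-)$, let $\mathbf{z}(x)=\zeta$ and let $\mathbf{n}^-(x)$ be the class of $u^-$ in $U^-_\O\backslash U^-$. The \emph{Iwahori-Whittaker function} is the formal series
\begin{equation}\label{W-def}
\W_{w,\lambda}=\sum_{\mu\in\Lv}q^{\la\rho,\mu\ra}e^\mu\sum_{x\in m_{w,\lambda}^{-1}(\pi^\mu)}\mathbf{z}(x)\,\psi(\mathbf{n}^-(x)).
\end{equation}

\spoint\label{unfold} To turn this into an integral, define $\Phi_w\colon\tG\to\C[\Lv]$ by
\[
\Phi_w(g)=\begin{cases}\zeta^{-1}q^{\la\rho,\mu\ra}e^\mu&\text{if } y=w,\\ 0&\text{otherwise,}\end{cases}
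\qquad\text{for $g$ as in \eqref{cell}.}
\]
This function is invariant under $I^-$ on the left and under $U$ on the right. By \eqref{compact}, each coefficient of $u\mapsto\Phi_w(gu)$ is a locally constant function of compact support on $U^-$. All integrals below are taken coefficient by coefficient.

\begin{nlem} For $w\in W$ and $\lambda\in\Lv_+$ we have
\begin{equation}\label{W-int}
\W_{w,\lambda}=q^{\la2\rho,\lambda\ra}\int_{U^-}\Phi_w(\pi^\lambda u)\psi(u)\,du .
\end{equation}
Moreover $\W_{1,\lambda}=q^{\la\rho,\lambda\ra}e^\lambda$.
\end{nlem}

\begin{proof}
The group $U_\lambda=\pi^{-\lambda}U^-_\O\pi^\lambda$ lies in $U^-_\O$ and has volume $q^{-\la2\rho,\lambda\ra}$. The elements $g=\pi^\lambda u$ with $u\in U_\lambda\backslash U^-$ represent the cosets in $I^-\backslash I^-\pi^\lambda U^-$. So the points of $m_{w,\lambda}^{-1}(\pi^\mu)$ are the pairs $(\pi^\mu g^{-1},g)$, for those representatives $g$ such that $\pi^\mu g^{-1}\in\zeta U\dot wI^-$ for some $\zeta\in\bmu$. This condition says that $g\in\zeta^{-1}I^-\dot w^{-1}\pi^\mu U$, that is, $\Phi_w(g)=\zeta q^{\la\rho,\mu\ra}e^\mu$. Therefore
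\[
\W_{w,\lambda}=\sum_{u\in U_\lambda\backslash U^-}\Phi_w(\pi^\lambda u)\psi(u),
\]
which is \eqref{W-int}. The Iwahori factorization $I^-=U^-_\O(I^-\cap B)$ gives $U^-\cap I^-B=U^-_\O$ in $G$. Hence for $w=1$ only the coset of $u=1$ contributes.
\end{proof}

The inverse on $\zeta$ in the definition of $\Phi_w$ is dictated by \eqref{W-def}. Using $\zeta$ instead amounts to inverting the embedding $\bmu\subset\C^*$, which replaces $\g_k$ by $\g_{-k}$ throughout.

\spoint\label{main} We can now state the result, which is proved in \S\ref{s:proof}.

\begin{nthm}[Patnaik-Pusk\'as] Let $\lambda\in\Lv_+$. Every $\W_{w,\lambda}$ lies in $\C[\Lv]$. If $a$ is a simple root and $w=w_aw'$ with $\ell(w)=\ell(w')+1$, then
\[
\W_{w,\lambda}=\T_a(\W_{w',\lambda}).
\]
\end{nthm}

Together with Lemma \ref{unfold}, this determines all the Iwahori-Whittaker functions.

\begin{ncor} If $w=w_{a_1}\cdots w_{a_r}$ is a reduced word, then $\W_{w,\lambda}=q^{\la\rho,\lambda\ra}\T_{a_1}\cdots\T_{a_r}(e^\lambda)$. \end{ncor}

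\tpoint{Remark} The spherical Whittaker function $\W(\pi^\lambda)$ is the integral over $U^-$ of $\sum_w\Phi_w(\pi^\lambda u)\psi(u)$, so it equals $q^{-\la2\rho,\lambda\ra}\sum_w\W_{w,\lambda}$. The sum over $W$ of the operators in the Corollary is evaluated in \cite[Theorems 3 and 4]{cgp}. As in \cite{pp}, that evaluation turns the Corollary into the Casselman-Shalika formula of \cite{co, mac-met}:
\[
\W(\pi^\lambda)=q^{-\la\rho,\lambda\ra}\prod_{\beta>0}\frac{1-ve^{-\m(\beta^\vee)\beta^\vee}}{1-e^{-\m(\beta^\vee)\beta^\vee}}\sum_{w\in W}(-1)^{\ell(w)}\Biggl(\,\prod_{\substack{\beta>0\\ w^{-1}\beta<0}}e^{-\m(\beta^\vee)\beta^\vee}\Biggr)\,w\star e^\lambda .
\]

\section{Integration Along a Line}

\spoint\label{line} Fix $a$, $w$ and $w'$ as in the Theorem. The length condition means that $w'^{-1}a>0$ and $w^{-1}a<0$. For $z\in W$ and $g\in\tG$ put
\[
J_z(g)=\int_\K\Phi_z(g\,x_{-a}(s))\,\psi(s)\,ds .
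\]

\begin{nprop} Let $g\in\tG$.
\begin{enumerate}
\item[(i)] $J_{w'}(g)$ and $J_w(g)$ lie in $\C[\Lv]$, and $J_w(g)=\T_aJ_{w'}(g)$.
\item[(ii)] Let $\nu\in\Lv$ satisfy $\la\nu,a\ra\leq0$. If $J_{w'}(g)$ or $J_w(g)$ has a nonzero term on the string through $\nu$, then $gU_{-a}$ meets $\bmu K\pi^\nu U$.
\end{enumerate}
\end{nprop}

Part (i) is the recursion for a single line. Part (ii) serves only to make the sum over lines finite.

\tpoint{Proof of the Proposition}\label{line-pf} Let $N\subset U$ be generated by the $U_\beta$ with $\beta>0$, $\beta\neq a$. It is normalized by $U_{-a}$, and $\dot w_aU\dot w_a^{-1}=U_{-a}N$. Applying \eqref{cell} to $g\dot w_a$ shows that
\[
g\in\bmu I^-\,\dot y^{-1}\pi^\mu\,U_{-a}N\qquad\text{for some } y\in W,\ \mu\in\Lv .
\]
Multiplying $g$ by $\bmu I^-$ on the left, or by $U_{-a}N$ on the right, multiplies all the $J_z(g)$ by a common nonzero scalar. It also preserves the conclusion of (ii). So we may assume that $g=\dot y^{-1}\pi^\mu$. Put $d=\la\mu,a\ra$. By \eqref{conj},
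\[
J_z(g)=q^{-d}\int_\K\Phi_z(g_s)\,\psi(\pi^ds)\,ds,\qquad g_s=\dot y^{-1}x_{-a}(s)\pi^\mu\in gU_{-a}.
\]
Set $c=q^{\la\rho,\mu\ra-d}$. Let $\ep=0$ if $y^{-1}a>0$, and $\ep=1$ if $y^{-1}a<0$. We split $\K$ into the disc $\pi^\ep\O$ and its complement.

If $s\in\pi^\ep\O$, then $\dot y^{-1}x_{-a}(s)\dot y\in I^-$ by \eqref{conj}. So $g_s$ lies in the cell of $y$, and $\Phi_y(g_s)=q^{\la\rho,\mu\ra}e^\mu$.

If $s\notin\pi^\ep\O$, write $s=\pi^{-k}r$ with $r\in\O^*$ and $k\geq1-\ep$. Now $\dot y^{-1}x_a(s^{-1})\dot y\in I^-$, so \eqref{sl2} gives
\begin{equation}\label{outside}
g_s\in(r,\pi)^{k\Q}\,I^-\,\bigl(\dot y^{-1}\dot w_ah_a(r)\bigr)\,\pi^{\mu-k\av}\,U .
\end{equation}
The element in parentheses lies in $K$ and represents $(w_ay)^{-1}$. So $g_s$ lies in the cell of $w_ay$, and $\Phi_{w_ay}(g_s)=(r,\pi)^{-k\Q}q^{\la\rho,\mu\ra-k}e^{\mu-k\av}$.

Thus $J_z(g)=0$ unless $z\in\{y,w_ay\}$. Since $ds=q^k\,dr$ on $\pi^{-k}\O^*$,
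\[
J_y(g)=c\,e^\mu\int_{\pi^\ep\O}\psi(\pi^ds)\,ds,\qquad
J_{w_ay}(g)=c\sum_{k\geq1-\ep}e^{\mu-k\av}\int_{\O^*}(r,\pi)^{-k\Q}\psi(\pi^{d-k}r)\,dr .
\]
If $d<-\ep$, both vanish: the first because the character is nontrivial on the disc, and the second by \eqref{shell}, as $d-k\leq-2$. If $d\geq-\ep$, comparing \eqref{shell} with \eqref{T-eps} gives
\[
J_y(g)=c\,v^\ep e^\mu,\qquad J_{w_ay}(g)=c\,\bigl(\T_a+\ep(1-v)\bigr)e^\mu .
\]

It follows that $J_{w'}(g)=J_w(g)=0$ except in the following two cases:
\[
\begin{array}{lll}
y=w',\ d\geq0:\quad & J_{w'}(g)=c\,e^\mu, & J_w(g)=c\,\T_ae^\mu;\\[1mm]
y=w,\ d\geq-1:\quad & J_{w'}(g)=c\,(\T_a+1-v)e^\mu,\quad & J_w(g)=c\,ve^\mu .
\end{array}
\]
Part (i) is evident in the first case and is Lemma \ref{hecke} in the second.

In both cases all terms lie on the string through $\mu$. So in (ii) we have $\nu=\mu-k\av$ with $2k=d-\la\nu,a\ra\geq-1$, whence $k\geq0$. The element $g_s$ lies in $\bmu K\pi^\nu U$ for $s=0$ if $k=0$, and for $s=\pi^{-k}$ if $k\geq1$, by \eqref{outside}. \qed

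\section{Proof of Theorem \ref{main}}\label{s:proof}

\spoint Let $N^-$ be generated by the $U_{-\beta}$ with $\beta>0$, $\beta\neq a$, and give $N^-_\O$ volume $1$. Then $U^-=N^-\rtimes U_{-a}$, and its Haar measure is the product measure. Each coefficient of the integrand in \eqref{W-int} has compact support, so we may integrate over $U_{-a}$ first:
\begin{equation}\label{slice}
\W_{z,\lambda}=q^{\la2\rho,\lambda\ra}\int_{N^-}J_z(\pi^\lambda u)\,\psi(u)\,du\qquad(z=w',\,w).
\end{equation}

Fix a string, choose $\nu$ on it with $\la\nu,a\ra\leq0$, and keep only the terms of \eqref{slice} on this string. The two integrands are locally constant in $u$, because $J_z$ is left invariant under the open subgroup $I^-$. By Proposition \ref{line}(ii), they vanish outside the projection to $N^-$ of the compact set \eqref{compact} for $g=\pi^\lambda$. The two integrals are therefore finite sums of Laurent polynomials, and Proposition \ref{line}(i) applies term by term.

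Hence $\W_{w',\lambda}$ has finitely many terms on each string, and $\W_{w,\lambda}=\T_a(\W_{w',\lambda})$. Finally, $\W_{1,\lambda}$ is a monomial and each $\T_a$ preserves $\C[\Lv]$. By induction on the length, every $\W_{w,\lambda}$ lies in $\C[\Lv]$. \qed

\end{document}
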